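\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{A sharp Liebeck--Nikolov--Shalev theorem\\ for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a Borel set of Hausdorff dimension $s>0$ in a compact simple Lie group $G$. We show that almost every product of at least $2\dim G/s+C$ conjugates of $A$ has positive Haar measure, where $C$ is an absolute constant. The bound is optimal up to the value of $C$. When $s$ is at most a third of the rank, any number of conjugates greater than $\dim G/s$ suffices, which is also optimal.

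The main step is a decay estimate for the Fourier coefficients of an arbitrary Frostman measure on $G$. We prove it by combining character bounds with a self-improving inequality for the size of the conjugacy class of a random quotient $x^{-1}y$.
\end{abstract}

\section{Introduction}

How many copies of a small subset of a group must be multiplied before the product fills a substantial part of the group? For finite simple groups, with conjugates playing the role of copies, Liebeck, Nikolov, and Shalev~\cite{LNS} conjectured that counting gives the right answer up to an absolute constant: $G$ is a product of $O(\log|G|/\log|A|)$ conjugates of any subset $A$ with $|A|\ge2$. This was proved by Gill, Lifshitz, Pyber, and Szab\'o~\cite{GLPS} and Lifshitz~\cite{Lif}.

In this paper we solve the corresponding problem for compact simple Lie groups, where size is measured by Hausdorff dimension, and we find the optimal constant.

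\subsection{Growth in compact Lie groups}

By a \emph{compact simple Lie group} we mean a compact connected Lie group with simple Lie algebra. We write $\dim A$ for Hausdorff dimension with respect to a Riemannian metric, and $A^g=g^{-1}Ag$. The phrase `almost every' refers to Haar measure.

In abelian Lie groups, dimension need not grow under products: Erd\H{o}s and Volkmann~\cite{EV} constructed Borel subgroups of $\mathbb R$ of every dimension between $0$ and $1$. Simple groups behave differently. Extending a theorem of Lindenstrauss and de Saxc\'e~\cite{LdS} for $SU(2)$, de Saxc\'e~\cite{dS} showed that $\dim A^k\ge \dim A+\varepsilon$ for every Borel set $A$ near the identity that generates a dense subgroup and has $0<\dim A<\dim G$. Here $k$ depends on $G$, and $\varepsilon>0$ depends on $G$ and $\dim A$ in an unspecified way.

Much more precise results are available in the conjugation invariant setting. Ragozin~\cite{Rag} proved that a product of $\dim G$ noncentral conjugacy classes has positive measure. Gupta and Hare~\cite{GH} found the least power of positive measure for each class of a classical group, and Wright~\cite{Wri} treated products of different classes in $SU(n)$. Recently, Avni, Glazer, Keevash, and Lifshitz~\cite{AGKL} obtained mixing theorems for conjugacy classes and word measures that are uniform in the rank.

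\subsection{Products of conjugates of a set}

These results leave the following question open for general sets.

\begin{question}\label{q}
Let $A$ be a Borel set of positive dimension in a compact simple Lie group $G$. How many conjugates of $A$ are needed to form a product of positive measure? Do $O(\dim G/\dim A)$ suffice, with an absolute implied constant?
\end{question}

One cannot ask for the product to be all of $G$, since $A$ may lie in an arbitrarily small ball about the identity. To our knowledge, no explicit bound was previously known for general Borel sets in groups of arbitrary rank. Our main theorem answers Question~\ref{q}.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a compact simple Lie group, let $A\subseteq G$ be a Borel set with $\dim A>0$, and let
\[
k\ge \frac{2\dim G}{\dim A}+C .
\]
Then $A^{g_1}\cdots A^{g_k}$ has positive Haar measure for almost every $(g_1,\ldots,g_k)\in G^k$. If $k\ge 4\dim G/\dim A+2C$, then almost every such product has nonempty interior.
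\end{thm}

Our proof gives $C=1510$, which we have not tried to optimize. Apart from this value, the first assertion is best possible: in Section~\ref{sec:sharp} we give examples, with $\dim G/\dim A$ arbitrarily large, in which all products of $k$ conjugates are null for some $k>2\dim G/\dim A-4$. We do not know whether the factor $4$ in the second assertion can be lowered.

\subsection{The dimension of a product of conjugates}

Marstrand's projection theorem~\cite{Mar} implies that $\dim(A+tB)\ge\min(1,\dim A+\dim B)$ for Borel sets $A,B\subseteq\mathbb R$ and almost every $t$. The same formula holds for conjugates, as long as each factor is small compared with the rank.

\begin{thm}\label{thm:small}
Let $A_1,\ldots,A_k$ be nonempty Borel subsets of a compact simple Lie group $G$, each of dimension at most $\frac13\rank G$, and put $S=\sum_i\dim A_i$. Then for almost every $(g_1,\ldots,g_k)$,
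\[
\dim (A_1^{g_1}\cdots A_k^{g_k})\ge \min(\dim G,S).
\]
Almost every such product has positive measure if $S>\dim G$, and nonempty interior if $S>2\dim G$.
\end{thm}

The theorem becomes false if $\frac13\rank G$ is replaced by $\rank G+4$. For sets of unrestricted dimension we lose only an absolute constant. The first part of the next theorem is the counterpart of the skew-product theorem \cite[Theorem 1.4]{Lif} for finite groups of Lie type.

\begin{thm}\label{thm:skew}
There is an absolute constant $c>0$ such that the following hold for all nonempty Borel subsets $A,B,A_1,\ldots,A_k$ of a compact simple Lie group $G$.
\begin{enumerate}
\item For almost every $g$,
\[
\dim (A^gB)\ge \dim B+c\left(1-\frac{\dim B}{\dim G}\right)\dim A .
\]
\item If $c\sum_i\dim A_i>\dim G$, then $A_1^{g_1}\cdots A_k^{g_k}$ has positive measure for almost every $(g_1,\ldots,g_k)$.
\end{enumerate}
\end{thm}

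\subsection{Method}

A probability measure on $G$ is \emph{$s$-Frostman} if every ball of radius $\delta$ has measure $O(\delta^s)$. All our results follow from the next estimate, in which no invariance of the measure is assumed.

\begin{thm}\label{thm:fourier}
Let $G$ be a compact simple Lie group of dimension $d$ and rank $r$, let $s>0$, and let $x,y$ be independent samples from an $s$-Frostman measure $\mu$ on $G$. Put $\sigma=s/(d+500s)$. Then there is $K=K(G,\mu,\sigma)$ such that every irreducible character $\chi$ satisfies
\[
\E\,|\chi(x^{-1}y)|\le K\chi(1)^{1-\sigma}.
\]
If $s\le r/3$, then the same holds for every $\sigma<2s/(d-r)$.
\end{thm}

The passage from such a bound to growth uses the generalized Frobenius formula of~\cite{GLPS}. The idea of estimating the terms of that formula by applying character bounds at the random element $x^{-1}y$ is due to Lifshitz~\cite{Lif}.

To use a character bound, one has to know that $x^{-1}y$ rarely lies in a small conjugacy class. In the finite setting of \cite{Lif} this is done by counting the elements of small classes. Such a count loses a factor of two, for a reason familiar from a theorem of Flanders~\cite{Fla}: the $n\times n$ matrices of rank at most $t\ll n$ form a variety of dimension about $2tn$, but a linear space of them has dimension at most $tn$.

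We instead expand in characters a positive class function that is roughly the inverse square root of the size of a class at a given scale. Its expectation at $x^{-1}y$ bounds the Fourier coefficients of $\mu$, and is in turn bounded by them. An inequality for root systems (Lemma~\ref{lem:overlap}), together with Plancherel's theorem, shows that going around this loop improves the exponent until it is nearly optimal (Lemma~\ref{lem:bootstrap}).

\section{Preliminaries}

The universal cover of $G$ is a finite cover and a local isometry. By taking preimages of sets and lifting measures evenly, we may assume throughout that $G$ is simply connected. Products of Borel sets are analytic, and hence measurable.

The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $G$, on the measures under discussion and on fixed exponents. They never depend on a character, on the element at which it is evaluated, or on a scale. Only the exponents need to be uniform in $G$.

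\subsection{Facts about roots and representations}

Give $G$ the metric defined by the negative of the Killing form, and write $|g|$ for the distance from $g$ to $1$. Fix a maximal torus $T$ and identify its Lie algebra $\mathfrak t$ with $\mathfrak t^*$. A weight $\eta$ defines the character $e^\eta(\exp X)=e^{i(\eta,X)}$ of $T$. Let $\Phi\supseteq\Phi^+\supseteq\Pi$ be the roots, the positive roots and the simple roots, let $W$ be the Weyl group, and let $\rho$ be half the sum of $\Phi^+$. In this normalization
\begin{equation}\label{eq:killing}
\sum_{\alpha\in\Phi}(\alpha,\xi)^2=|\xi|^2\qquad(\xi\in\mathfrak t),
\end{equation}
and in particular $|\alpha|\le1$ for every root. We write
\[
d=\dim G,\qquad r=\rank G,\qquad m=|\Phi^+|,\qquad h=2m/r .
\]
Thus $h\ge2$ is the Coxeter number, $d=2m+r=r(h+1)$, and $d/m=2+2/h\le3$.

We index the irreducible representations $\pi_\eta$ and their characters $\chi_\eta$ by the strictly dominant weights $\eta$, so that the highest weight is $\eta-\rho$. For $t\in T$ put
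\[
\theta_\alpha(t)=|1-e^\alpha(t)|,\qquad \Delta_\eta=\sum_{w\in W}\sgn(w)e^{w\eta}.
\]
Weyl's formulas state that $\chi_\eta=\Delta_\eta/\Delta_\rho$ on $T$, that $\Delta_\rho=e^\rho\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})$, and that $\chi_\eta(1)\asymp\prod_{\alpha\in\Phi^+}(\eta,\alpha)$. Note that $|(\eta,\alpha)|\gtrsim1$ for all roots $\alpha$, and that $\chi_\eta(1)\lesssim|\eta|^m$.

\begin{fact}[{\cite[Theorem 5.1]{LL}}]\label{fact:zeta}
The series $\sum_\eta\chi_\eta(1)^{-u}$ converges for $u>2/h$.
\end{fact}

\begin{fact}[{\cite[Ch.~VI, \S1.11]{Bou}}]\label{fact:orbits}
Every $W$-orbit $O\subseteq\Phi$ satisfies $|O|=h\,|O\cap\Pi|$.
\end{fact}

By a \emph{closed subsystem} we mean the intersection of $\Phi$ with a subgroup of the root lattice. It is a root system, possibly empty. The closed subsystem \emph{generated} by a set $R$ of roots is $\Phi\cap\mathbb ZR$.

\subsection{Character bounds}

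Bounds of the following rootwise form were obtained by Zhang~\cite{Zha} for $SU(3)$ and by Li and Zhang~\cite{LZ} in general. We claim no novelty for the lemma, and include a proof of the form that we need.

\begin{lem}\label{lem:rootwise}
For all strictly dominant $\eta$ and all $t\in T$,
\[
\frac{|\chi_\eta(t)|}{\chi_\eta(1)}\lesssim\max_{w\in W}\prod_{\alpha\in\Phi^+}\bigl(1+|(w\eta,\alpha)|\,\theta_\alpha(t)\bigr)^{-1}.
\]
\end{lem}

\begin{proof}
For a closed subsystem $\Sigma$, with Weyl group $W_\Sigma$ and $\Sigma^+=\Sigma\cap\Phi^+$, put
\[
\varphi_\Sigma(\xi,X)=\frac{\sum_{w\in W_\Sigma}\sgn(w)e^{i(w\xi,X)}}{\prod_{\alpha\in\Sigma^+}(\xi,\alpha)(\alpha,X)}.
\]
The numerator is alternating in each variable, so $\varphi_\Sigma$ is entire and $W_\Sigma$-invariant in each variable. We claim that if $M\ge1$, $X\in\mathfrak t$, $\xi\in\mathfrak t\otimes\mathbb C$ and $|\mathrm{Im}\,\xi|\,|X|\le M$, then
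\begin{equation}\label{eq:phi}
|\varphi_\Sigma(\xi,X)|\lesssim_M\max_{w\in W_\Sigma}\prod_{\alpha\in\Sigma^+}\bigl(1+|(w\xi,\alpha)(\alpha,X)|\bigr)^{-1}.
\end{equation}

We use induction on $|\Sigma|$, the empty case being clear. Projecting $X$ to the span of $\Sigma$ changes the left side by a factor of at most $e^M$ and does not change the right side. By continuity and invariance we may therefore assume that $X$ is a nonzero $\Sigma$-dominant vector in this span. Choose a simple root $\beta$ of $\Sigma$ maximizing $(\beta,X)$, and let $\Sigma'$ be generated by the other simple roots of $\Sigma$. Then $|(\alpha,X)|\asymp|X|$ for $\alpha\in\Sigma\setminus\Sigma'$.

Suppose first that $|(\xi,\alpha)|\,|X|\ge1$ for all $\alpha\in\Sigma$. We have
\[
\varphi_\Sigma(\xi,X)=\sum_{w\in W_{\Sigma'}\backslash W_\Sigma}\frac{\varphi_{\Sigma'}(w\xi,X)}{\prod_{\alpha\in\Sigma^+\setminus\Sigma'}(w\xi,\alpha)(\alpha,X)} .
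\]
Each factor in a denominator has absolute value $\gtrsim1$, and the absolute value of the denominator depends only on the coset of $w$. Hence \eqref{eq:phi} follows from the induction hypothesis.

For general $\xi$, fix $v\in\mathfrak t$ with $|(v,\alpha)|\ge1$ for all roots $\alpha$, and put $\xi_\zeta=\xi+\zeta v/|X|$ for $\zeta\in\mathbb C$. For $\alpha\in\Sigma^+$ write $|X|(\xi_\zeta,\alpha)=(v,\alpha)(\zeta-\zeta_\alpha)$. One of the intervals $(4^j,4^{j+1})$ with $0\le j\le m$ contains none of the numbers $|\zeta_\alpha|$. On the circle $|\zeta|=2\cdot4^j$ we then have
\[
|(\xi_\zeta,\alpha)|\,|X|\ge1,\qquad |(\xi_\zeta,\alpha)|\ge\tfrac12|(\xi,\alpha)|,\qquad |\mathrm{Im}\,\xi_\zeta|\,|X|\le M+O(1).
\]
So the previous case applies on this circle, and the maximum principle gives \eqref{eq:phi}.

Now fix $t_0\in T$ and let $\Sigma=\{\alpha:e^\alpha(t_0)=1\}$. For $t=t_0\exp X$ with $X$ small, $\theta_\alpha(t)\asymp|(\alpha,X)|$ if $\alpha\in\Sigma$, and $\theta_\alpha(t)\asymp1$ otherwise. Moreover, $e^{w\eta}(t_0)$ depends only on the coset $W_\Sigma w$. Weyl's formulas therefore give
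\[
\frac{|\chi_\eta(t)|}{\chi_\eta(1)}\lesssim\sum_{w\in W_\Sigma\backslash W}|\varphi_\Sigma(w\eta,X)|\prod_{\alpha\in\Phi^+\setminus\Sigma}|(w\eta,\alpha)|^{-1}.
\]
The last product depends only on the coset of $w$, and $|(w\eta,\alpha)|\gtrsim1$. Thus \eqref{eq:phi} proves the lemma near $t_0$. Finitely many such neighbourhoods cover $T$.
\end{proof}

\subsection{Fourier coefficients of measures}

For a probability measure $\nu$ on $G$, put $\hat\nu(\eta)=\int\pi_\eta\,d\nu$ and
\[
a_\eta(\nu)=\frac{\|\hat\nu(\eta)\|_{\HS}^2}{\chi_\eta(1)}=\frac{\E_{x,y\sim\nu}\,\chi_\eta(x^{-1}y)}{\chi_\eta(1)}\in[0,1].
\]
By the Peter--Weyl theorem, $\nu$ has a density in $L^2$ if $\sum_\eta\chi_\eta(1)^2a_\eta(\nu)<\infty$. The trace norm of $\hat\nu(\eta)$ is at most $\chi_\eta(1)a_\eta(\nu)^{1/2}$, so $\nu$ has a continuous density if $\sum_\eta\chi_\eta(1)^2a_\eta(\nu)^{1/2}<\infty$.

Write $\mu^g$ for the image of $\mu$ under $x\mapsto g^{-1}xg$. The generalized Frobenius formula of \cite{GLPS} takes the following form in a compact group.

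\begin{lem}\label{lem:frobenius}
For probability measures $\mu,\nu$ and Haar random $g$, we have $\E_g\,a_\eta(\mu^g*\nu)=a_\eta(\mu)a_\eta(\nu)$.
\end{lem}

\begin{proof}
Let $X=\hat\mu(\eta)$, $Y=\hat\nu(\eta)$ and $\pi=\pi_\eta$. By Schur's lemma, $\E_g\,\pi(g)^{-1}X^*X\pi(g)$ is the scalar $a_\eta(\mu)$. Hence $\E_g\|\pi(g)^{-1}X\pi(g)Y\|_{\HS}^2=a_\eta(\mu)\|Y\|_{\HS}^2$.
\end{proof}

We use two standard facts from \cite[Ch.~8]{Mat}. If $A$ is Borel and $0<s<\dim A$, then some compact subset of $A$ supports an $s$-Frostman measure. If $\E_{x,y\sim\nu}|x^{-1}y|^{-s}<\infty$, then $\dim\supp\nu\ge s$. Their Fourier form is also well known; see \cite{dS13} for this approach to dimension in compact groups. For $N\ge1$ put
\[
\mathcal E_\nu(N)=\sum_{|\eta|\le N}\chi_\eta(1)^2a_\eta(\nu).
\]

\begin{lem}\label{lem:energy}
Let $0\le s\le d$. If $\nu$ is $s$-Frostman, then $\mathcal E_\nu(N)\lesssim N^{d-s}$. Conversely, this bound implies that $\dim\supp\nu\ge s$.
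\end{lem}

\begin{proof}
For $0<\delta\le1$, the heat kernel $H$ at time $\delta^2$ satisfies
\[
\E_{x,y\sim\nu}H(x^{-1}y)=\sum_\eta e^{-\delta^2(|\eta|^2-|\rho|^2)}\chi_\eta(1)^2a_\eta(\nu).
\]
It also satisfies the Gaussian bounds $\delta^{-d}1_{|g|\le\delta}\lesssim H(g)\lesssim\delta^{-d}e^{-c_G|g|^2/\delta^2}$ for some $c_G>0$; see \cite{VSC}. If $\nu$ is $s$-Frostman, the upper bound makes the left side $O(\delta^{s-d})$, and we take $\delta=1/N$. Conversely, if $\mathcal E_\nu(N)\lesssim N^{d-s}$, then dyadic summation makes the right side $O(\delta^{s-d})$. The lower bound then gives $\Pr[|x^{-1}y|\le\delta]\lesssim\delta^s$, so $\E|x^{-1}y|^{-s'}<\infty$ for all $0<s'<s$.
\end{proof}

\section{From Fourier decay to growth}

We say that $\mu$ has \emph{decay exponent} $\sigma$ if $a_\eta(\mu)\lesssim\chi_\eta(1)^{-\sigma}$. Every probability measure has decay exponent $0$, and Theorem~\ref{thm:fourier} provides positive exponents for Frostman measures.

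\begin{lem}\label{lem:growth}
Let $\mu_i$ have decay exponent $\sigma_i\ge0$ for $1\le i\le k$, and put $\sigma=\sum_i\sigma_i$. For almost every $(g_1,\ldots,g_k)$, the measure $\nu=\mu_1^{g_1}*\cdots*\mu_k^{g_k}$ satisfies $\dim\supp\nu\ge\min(d,m\sigma)$. It almost surely has an $L^2$ density if $m\sigma>d$, and a continuous density if $m\sigma>2d$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:frobenius}, $\E\,a_\eta(\nu)\lesssim\chi_\eta(1)^{-\sigma}$, and so $\E\,a_\eta(\nu)^{1/2}\lesssim\chi_\eta(1)^{-\sigma/2}$. Since $d/m=2+2/h$, the two assertions about densities follow from Fact~\ref{fact:zeta}.

Let $0<b<\min(d,m\sigma)$. Using $\chi_\eta(1)\lesssim|\eta|^m$ and Fact~\ref{fact:zeta}, we get
\[
\E\,\mathcal E_\nu(N)\lesssim\sum_{|\eta|\le N}\chi_\eta(1)^{(d-b)/m}\,\chi_\eta(1)^{-2/h-(\sigma-b/m)}\lesssim N^{d-b}.
\]
Apply Markov's inequality and the Borel--Cantelli lemma along $N=2^j$. For each $\varepsilon>0$, almost surely $\mathcal E_\nu(N)\lesssim N^{d-b+\varepsilon}$, with a constant depending on $\nu$. Lemma~\ref{lem:energy} now gives the dimension bound.
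\end{proof}

\begin{lem}\label{lem:twosets}
Let $\mu$ have decay exponent $\sigma\in(0,1]$, and let $\nu$ be $b$-Frostman, where $0\le b\le d$. For almost every $g$,
\[
\dim\supp(\mu^g*\nu)\ge b+\frac{m\sigma}{d}(d-b).
\]
\end{lem}

\begin{proof}
Let $0<u<m\sigma/d$. By Lemma~\ref{lem:frobenius}, H\"older's inequality and $a_\eta(\nu)\le1$,
\[
\E_g\,\mathcal E_{\mu^g*\nu}(N)\lesssim\sum_{|\eta|\le N}\chi_\eta(1)^{2-\sigma}a_\eta(\nu)\le\mathcal E_\nu(N)^{1-u}\Bigl(\sum_\eta\chi_\eta(1)^{2-\sigma/u}\Bigr)^{u}.
\]
The last series converges by Fact~\ref{fact:zeta}. So the right side is $O(N^{(1-u)(d-b)})$, and we conclude as in Lemma~\ref{lem:growth}.
\end{proof}

\section{Roots outside two subsystems}

In Lemma~\ref{lem:rootwise}, a root contributes a saving only if it is far from vanishing both on $w\eta$ and on $t$. In this section we bound from below the number of roots that lie outside two given closed subsystems.

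\subsection{Comparing Killing forms}

For a closed subsystem $\Psi$ define
\[
\kappa(\Psi)=\max_{|\xi|=1}\sum_{\alpha\in\Psi}(\alpha,\xi)^2 .
\]
By \eqref{eq:killing}, $0\le\kappa(\Psi)\le1$.

\begin{lem}\label{lem:kappa}
Let $\Psi\ne\Phi$ be a closed subsystem and let $\kappa=\kappa(\Psi)$. Then
\[
\kappa^2\le\frac{8|\Psi|}{|\Phi|},\qquad 1-\kappa\ge\frac{|\Phi\setminus\Psi|}{2d},\qquad 1-\kappa\ge\frac1h .
\]
\end{lem}

\begin{proof}
We may assume that $\Psi$ is nonempty. Let $\Sigma$ be an irreducible root system with dual Coxeter number $h^\vee(\Sigma)$ and longest root $\beta_\Sigma$. On the span of $\Sigma$ we have the standard identity $\sum_{\alpha\in\Sigma}(\alpha,\xi)^2=h^\vee(\Sigma)|\beta_\Sigma|^2|\xi|^2$. Hence some irreducible component $\Sigma$ of $\Psi$ satisfies
\[
\kappa=\frac{h^\vee(\Sigma)\,|\beta_\Sigma|^2}{h^\vee(\Phi)\,|\beta_\Phi|^2}.
\]
In every irreducible root system, the number of roots lies between $(h^\vee)^2/4$ and $2(h^\vee)^2$. This gives the first inequality.

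The other two inequalities are clear if $\kappa\le1/2$, so suppose that $\kappa>1/2$. Then $\Sigma$ contains a longest root of $\Phi$. Indeed, a component consisting of short roots has type $A_1$ in $B_r$, has type $A_j$ with $j<r$ in $C_r$, and is contained in a system of type $D_4$ in $F_4$ or $A_2$ in $G_2$. Each of these gives $\kappa\le1/2$. Thus $\kappa=h^\vee(\Sigma)/h^\vee(\Phi)$.

We check that $|\Phi|-|\Sigma|\le2d(1-\kappa)$. Take the classical types to be $A_{n-1}$ with $n\ge2$, $C_n$ with $n\ge2$, and $\mathfrak{so}_n$ with $n\ge7$. There are three main families, with $b<n$ in each.
\[
\begin{array}{c|c|c|c}
\Sigma\subset\Phi& |\Phi|-|\Sigma| & 2d & 1-\kappa\\ \hline
A_{b-1}\subset A_{n-1} & (n-b)(n+b-1) & 2(n^2-1) & (n-b)/n\\
C_b\subset C_n & 2(n-b)(n+b) & 2n(2n+1) & (n-b)/(n+1)\\
\mathfrak{so}_b\subset\mathfrak{so}_n\ (b\ge5) & \le\frac12(n-b)(n+b-1) & n(n-1) & (n-b)/(n-2)
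\end{array}
\]
In each row the inequality follows from $b\le n-1$. The only other classical case is $A_{b-1}\subset\mathfrak{so}_n$ with $n\in\{2b,2b+1\}$. There $\kappa=b/(n-2)\le2/3$, and $|\Phi|-|\Sigma|=b(b\mp1)\le2d/3$.

In the exceptional types the cases with $\kappa>1/2$ are as follows.
\[
\begin{array}{c|cccccccc}
\Phi&G_2&F_4&F_4&F_4&E_6&E_7&E_7&E_8\\
\Sigma&A_2&B_3&D_4&B_4&D_5&D_6&E_6&E_7\\ \hline
|\Phi|-|\Sigma|&6&30&24&16&32&66&54&114\\
\lfloor 2d(1-\kappa)\rfloor&7&46&34&23&52&118&88&198
\end{array}
\]
This proves the second inequality. In particular $\kappa<1$, and so $1-\kappa\ge1/h^\vee(\Phi)\ge1/h$.
\end{proof}

\subsection{A double counting argument}

\begin{lem}\label{lem:overlap}
Let $\Psi,\Theta$ be closed subsystems and let $\kappa=\kappa(\Psi)$. Then
\[
(1-\kappa)\,|\Psi\setminus\Theta|\le\min(1,4\kappa)\,|\Phi\setminus(\Psi\cup\Theta)| .
\]
\end{lem}

\begin{proof}
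We may assume that $\Psi$ is neither empty nor $\Phi$. Take a Weyl basis of the complexified Lie algebra \cite[Ch.~III, \S5]{Hel}. Thus $E_\alpha$ and $E_{-\alpha}$ pair to $1$ under the Killing form, $[E_\alpha,E_{-\alpha}]=H_\alpha$ acts on $E_\beta$ by $(\alpha,\beta)$, and $[E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta}$ with $N_{\alpha,\beta}$ real. Put $\omega(\alpha,\beta)=N_{\alpha,\beta}^2$ if $\alpha+\beta\in\Phi$, and $\omega(\alpha,\beta)=0$ otherwise. We use two standard properties. When three roots sum to zero, $\omega$ takes the same value on every pair of them. For $\beta\ne-\alpha$, the operator $\ad E_{-\alpha}\ad E_\alpha$ multiplies $E_\beta$ by $\omega(\alpha,\beta)$.

Let $\mathfrak l$ be the reductive subalgebra spanned by the Cartan subalgebra and the $E_\alpha$ with $\alpha\in\Psi$. It acts on the span $\mathfrak p$ of the remaining $E_\beta$. The trace form $B'$ of this action is invariant, so $B'(H_\alpha,H_\alpha)=|\alpha|^2B'(E_{-\alpha},E_\alpha)$ for $\alpha\in\Psi$. By \eqref{eq:killing} this gives
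\begin{equation}\label{eq:rows}
\sum_{\beta\notin\Psi}\omega(\alpha,\beta)=\sum_{\beta\notin\Psi}\frac{(\alpha,\beta)^2}{|\alpha|^2}\ge1-\kappa\qquad(\alpha\in\Psi).
\end{equation}

Next we show that
\begin{equation}\label{eq:columns}
\sum_{\alpha\in\Psi}\omega(\alpha,\beta)\le\min(\tfrac12,2\kappa)\qquad(\beta\notin\Psi).
\end{equation}
The trace of $\ad E_{-\beta}\ad E_\beta$ is $1=2|\beta|^2+\sum_{\alpha\in\Phi}\omega(\alpha,\beta)$. The map $\alpha\mapsto-\alpha-\beta$ matches each nonzero term with $\alpha\in\Psi$ to an equal term with $\alpha\notin\Psi$. This proves the bound $1/2$.

For the bound $2\kappa$, note that the weight spaces of $\mathfrak p$ are one-dimensional. So $E_\beta$ lies in an irreducible $\mathfrak l$-submodule, whose highest weight is a root $\beta'$. Consider the Casimir element of $\mathfrak l$ formed with the Killing form of $G$. Evaluating it on $E_\beta$ and on $E_{\beta'}$ gives
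\[
|\beta|^2+\sum_{\alpha\in\Psi}\omega(\alpha,\beta)=|\beta'|^2+\sum_{\alpha\in\Psi\cap\Phi^+}(\alpha,\beta').
\]
As $2(\alpha,\beta')/|\beta'|^2$ is an integer, $(\alpha,\beta')\le2(\alpha,\beta')^2/|\beta'|^2$. Hence the last sum is at most $\kappa$. Squared root lengths differ by a factor of at most $3$, so $|\beta'|^2-|\beta|^2\le2|\alpha|^2\le\kappa$ for any $\alpha\in\Psi$. This proves \eqref{eq:columns}.

Finally, let $\alpha\in\Psi\setminus\Theta$. The nonzero terms on the left of \eqref{eq:rows} come in equal pairs, indexed by $\beta$ and $-\alpha-\beta$. These two roots cannot both lie in $\Theta$. Therefore
\[
\sum_{\beta\notin\Psi\cup\Theta}\omega(\alpha,\beta)\ge\frac{1-\kappa}2 .
\]
Sum over $\alpha\in\Psi\setminus\Theta$ and apply \eqref{eq:columns}.
\end{proof}

We record three consequences. The second is similar in spirit to the comparison of class dimensions in a group and in its Levi subgroups by Bezrukavnikov, Liebeck, Shalev, and Tiep~\cite{BLST}.

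\begin{corollary}\label{cor:overlap}
Let $\Psi,\Theta$ be closed subsystems. Put $p=|\Phi^+\setminus\Psi|$, $q=|\Phi^+\setminus\Theta|$ and $Y=|\Phi^+\setminus(\Psi\cup\Theta)|$. Then
\[
Y\ge\bigl(1-12\sqrt{1-p/m}\bigr)q,\qquad Y\ge\frac{pq}{d+q},\qquad Y\ge\frac{p}{h+1}1_{q>0}.
\]
\end{corollary}

\begin{proof}
We may assume that $p,q>0$. With $\kappa=\kappa(\Psi)$, Lemma~\ref{lem:overlap} gives $(1-\kappa)(q-Y)\le4\kappa Y$. Hence $Y\ge\frac{1-\kappa}{1+3\kappa}q\ge(1-4\kappa)q$, and $4\kappa\le12\sqrt{1-p/m}$ by Lemma~\ref{lem:kappa}.

Now exchange $\Psi$ and $\Theta$, and put $u=1-\kappa(\Theta)$. We get $u(p-Y)\le Y$, that is, $Y\ge pu/(1+u)$. By Lemma~\ref{lem:kappa}, $u\ge q/d$ and $u\ge1/h$.
\end{proof}

\section{Fourier decay for Frostman measures}

In this section we prove Theorem~\ref{thm:fourier}. Throughout, $\mu$ is $s$-Frostman with $0<s\le d$, and expectations are taken over $z=x^{-1}y$, where $x,y\sim\mu$ are independent. We write $a_\eta=a_\eta(\mu)$ and
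\[
b_\eta=\frac{\E|\chi_\eta(z)|}{\chi_\eta(1)}\ge a_\eta .
\]

\subsection{Character bounds scale by scale}

Let $\tau\ge0$, and let $t\in T$ be conjugate to $z$. Let $\Psi_\tau$ be the closed subsystem generated by the roots with $|(\eta,\alpha)|\le e^\tau$. Let $\Theta_\tau$ be the closed subsystem generated by the roots with $\theta_\alpha(t)\le e^{-\tau}$. Define
\[
p_\eta(\tau)=|\Phi^+\setminus\Psi_\tau|,\qquad q_z(\tau)=|\Phi^+\setminus\Theta_\tau|,\qquad F_z(L)=\int_0^Lq_z(\tau)\,d\tau .
\]
The step function $p_\eta$ is nonincreasing and vanishes when $e^\tau\ge|\eta|$. The step function $q_z$ is nondecreasing and does not depend on the choice of $t$. One may think of $e^{2F_z(L)}$ as the size of the class of $z$ at scale $e^{-L}$.

As $\Phi$ is finite, there is $M=M(\Phi)$ such that, for every $R\subseteq\Phi$, each root in $\mathbb ZR$ is a sum of at most $M$ elements of $\pm R$. Both $|(\eta,\alpha)|$ and $\theta_\alpha(t)$ are even and subadditive in $\alpha$. Hence $|(\eta,\alpha)|\le Me^\tau$ on $\Psi_\tau$, and $\theta_\alpha(t)\le Me^{-\tau}$ on $\Theta_\tau$. Integrating one root at a time, we obtain
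\begin{align}
\int_0^\infty p_\eta(\tau)\,d\tau&=\log\chi_\eta(1)+O(1),\label{eq:p}\\
F_z(L)&=\sum_{\alpha\in\Phi^+}\log\bigl(1+e^L\theta_\alpha(t)\bigr)+O(1).\label{eq:q}
\end{align}

\begin{lem}\label{lem:profiles}
We have $|\chi_\eta(z)|/\chi_\eta(1)\lesssim\exp\bigl(-\int_0^\infty\psi(\tau)\,d\tau\bigr)$ for each of the following functions $\psi$:
\[
\text{\rm(i)}\ \bigl(1-12\sqrt{1-p_\eta/m}\bigr)_+\,q_z,\qquad
\text{\rm(ii)}\ \frac{p_\eta q_z}{d+q_z},\qquad
\text{\rm(iii)}\ \frac{p_\eta}{h+1}1_{q_z>0}.
\]
\end{lem}

\begin{proof}
Let $w$ attain the maximum in Lemma~\ref{lem:rootwise}. If $\alpha\notin w\Psi_\tau\cup\Theta_\tau$, then $\theta_\alpha(t)^{-1}<e^\tau<|(w\eta,\alpha)|$. For fixed $\alpha$, the set of such $\tau$ has length at most $\log(1+|(w\eta,\alpha)|\theta_\alpha(t))$. Consequently
\[
\frac{|\chi_\eta(z)|}{\chi_\eta(1)}\lesssim\exp\Bigl(-\int_0^\infty|\Phi^+\setminus(w\Psi_\tau\cup\Theta_\tau)|\,d\tau\Bigr).
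\]
Apply Corollary~\ref{cor:overlap} for each $\tau$.
\end{proof}

The following form of H\"older's inequality lets us average these bounds.

\begin{lem}\label{lem:holder}
Let $u$ be a bounded nonnegative random function on $[0,\infty)$, and let $v\ge0$. Suppose that $\E\exp(-\int_0^Lu)\le Ke^{-vL}$ for all $L\ge0$. Then every nonincreasing step function $f\colon[0,\infty)\to[0,1]$ of bounded support satisfies
\[
\E\exp\Bigl(-\int_0^\infty fu\Bigr)\le K\exp\Bigl(-v\int_0^\infty f\Bigr).
\]
\end{lem}

\begin{proof}
Taking $L=0$ shows that $K\ge1$. Outside a finite set, $f$ is a finite sum $\sum_jf_j1_{[0,L_j)}$ with $f_j>0$ and $\sum_jf_j\le1$. By H\"older's inequality, the left side is at most $\prod_j(Ke^{-vL_j})^{f_j}$.
\end{proof}

\subsection{Measures of small dimension}

\begin{lem}\label{lem:smalldim}
If $s\le r/3$ and $0<v<s$, then $b_\eta\lesssim\chi_\eta(1)^{-v/m}$.
\end{lem}

\begin{proof}
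Let $\tau_0=\inf\{\tau\ge0:q_z(\tau)>0\}$. If $q_z(\tau)=0$, then $\theta_\alpha(t)\le Me^{-\tau}$ for every root, so $z$ lies within $O(e^{-\tau})$ of the finite centre of $G$. Thus $\Pr[\tau_0>\tau]\lesssim e^{-s\tau}$, and $\E e^{v\tau_0}<\infty$. The function $u=v1_{q_z>0}$ therefore satisfies
\[
\E\exp\Bigl(-\int_0^Lu\Bigr)\le\E e^{-v(L-\tau_0)}\lesssim e^{-vL}.
\]
Since $v\le r/3\le m/(h+1)$, function (iii) of Lemma~\ref{lem:profiles} is at least $(p_\eta/m)u$. Apply Lemma~\ref{lem:holder} with $f=p_\eta/m$, and use \eqref{eq:p}.
\end{proof}

\subsection{From Fourier coefficients to class sizes}

Put
\[
\lambda=1+\frac2h,\qquad J(L)=\E e^{-\lambda F_z(L)} .
\]
Note that $\lambda m=m+r$. Lemmas~\ref{lem:profiles} and~\ref{lem:holder} bound the Fourier coefficients of $\mu$ in terms of $J$. The next lemma goes in the opposite direction.

\begin{lem}\label{lem:kernel}
For $L\ge1$ and $\delta=e^{-L}$,
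\[
J(L)\lesssim L^r\delta^{m+r}\sum_\eta e^{-\delta|\eta|/4}\chi_\eta(1)a_\eta .
\]
\end{lem}

\begin{proof}
Consider the smooth positive class function
\[
\mathcal K(g)=\left(\frac{\delta^d}{\det(1-(1-\delta)\Ad g)}\right)^{\lambda/2}.
\]
On $T$, with principal branches, it is given by
\[
\mathcal K=\prod_{\alpha\in\Phi}\left(\frac{\delta}{1-(1-\delta)e^\alpha}\right)^{\lambda/2}\asymp\prod_{\alpha\in\Phi^+}\left(\frac{\delta}{\delta+\theta_\alpha}\right)^{\lambda}.
\]
By \eqref{eq:q}, $\mathcal K(z)\asymp e^{-\lambda F_z(L)}$. The character expansion of $\mathcal K$ converges uniformly, so
\[
J(L)\asymp\E\,\mathcal K(z)=\sum_\eta\langle\mathcal K,\chi_\eta\rangle\,\chi_\eta(1)a_\eta .
\]

By Weyl's integration formula, $\langle\mathcal K,\chi_\eta\rangle=\int_T\mathcal K\Delta_\rho e^{-\eta}$. Write $t=\exp X$ and shift the contour from $X$ to $X-i\delta\eta/(4|\eta|)$. Since $|\alpha|\le1$, throughout the shift each $(1-\delta)e^\alpha$ has modulus between $1-2\delta$ and $e^{-3\delta/4}$. So the integrand remains holomorphic, and on the shifted contour
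\[
|1-(1-\delta)e^\alpha|\asymp\delta+\theta_\alpha(t),\qquad|\Delta_\rho|\lesssim\prod_{\alpha\in\Phi^+}(\delta+\theta_\alpha(t)),\qquad|e^{-\eta}|=e^{-\delta|\eta|/4}.
\]
It follows that
\[
|\langle\mathcal K,\chi_\eta\rangle|\lesssim e^{-\delta|\eta|/4}\,\delta^{m+r}\int_T\prod_{\alpha\in\Phi^+}(\delta+\theta_\alpha)^{-2/h}.
\]

It remains to bound this integral. By Fact~\ref{fact:orbits}, each root equals $w\beta$ for exactly $|W|/h$ pairs $(w,\beta)\in W\times\Pi$. As $\theta_{-\alpha}=\theta_\alpha$, the integrand equals
\[
\prod_{w\in W}\Bigl(\prod_{\beta\in\Pi}(\delta+\theta_{w\beta})^{-1}\Bigr)^{1/|W|}.
\]
For each $w$, the $r$ characters $e^{w\beta}$ are independent and uniformly distributed on the unit circle. By H\"older's inequality, the integral is at most
\[
\Bigl(\frac1{2\pi}\int_0^{2\pi}\frac{d\vartheta}{\delta+|1-e^{i\vartheta}|}\Bigr)^r\lesssim L^r .\qedhere
\]
\end{proof}

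\subsection{The self-improving estimate}

\begin{lem}\label{lem:bootstrap}
Let $v_0$ be the positive solution of
\begin{equation}\label{eq:v0}
\Bigl(1+\frac6h\Bigr)v_0+\frac{144v_0^2}{m}=s .
\end{equation}
Then for every $0\le v<v_0$ we have $\E e^{-F_z(L)}\lesssim e^{-vL}$ for all $L\ge0$.
\end{lem}

\begin{proof}
Call $v\ge0$ \emph{admissible} if $J(L)\lesssim e^{-\lambda vL}$ for all $L\ge0$. Since $0\le F_z(L)\le mL$, the admissible numbers form an interval that contains $0$ and has supremum $v_*\le m$. By Jensen's inequality, every admissible $v$ satisfies $\E e^{-F_z(L)}\lesssim e^{-vL}$. So it suffices to show that $v_*\ge v_0$.

Let $v$ be admissible, let $L\ge1$, and suppose that $|\eta|\le e^L$. Put $\gamma=1-p_\eta/m$. Apply Lemma~\ref{lem:profiles}(i), and then Lemma~\ref{lem:holder} with $u=q_z$ and $f=(1-12\sqrt\gamma)_+$. This gives
\[
a_\eta\le b_\eta\lesssim\exp\Bigl(-v\int_0^L(1-12\sqrt\gamma)\,d\tau\Bigr).
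\]
By \eqref{eq:p} and the inequality $12v\sqrt\gamma-m\gamma/2\le72v^2/m$, we deduce that
\begin{align*}
\chi_\eta(1)^{1/2}a_\eta&\lesssim\exp\int_0^L\Bigl(\frac m2(1-\gamma)-v(1-12\sqrt\gamma)\Bigr)d\tau\\
&\le\exp\Bigl(L\Bigl(\frac m2-v+\frac{72v^2}m\Bigr)\Bigr).
\end{align*}
There are $O(e^{rL})$ weights with $|\eta|\le e^L$. Also, $\mathcal E_\mu(e^L)\lesssim e^{(2m+r-s)L}$ by Lemma~\ref{lem:energy}. H\"older's inequality now yields
\[
\sum_{|\eta|\le e^L}\chi_\eta(1)a_\eta\le\mathcal E_\mu(e^L)^{1/3}\Bigl(\sum_{|\eta|\le e^L}\chi_\eta(1)^{1/2}a_\eta\Bigr)^{2/3}\lesssim e^{(m+r-\phi(v))L},
\]
where
\[
\phi(v)=\frac s3+\frac{2v}3-\frac{48v^2}m .
\]

This bound holds for every $L\ge1$. We insert it into Lemma~\ref{lem:kernel}, splitting the sum into the range $|\eta|\le e^L$ and the ranges $2^{j-1}e^L<|\eta|\le2^je^L$ with $j\ge1$. The result is
\[
J(L)\lesssim L^re^{-\phi(v)L}\Bigl(1+\sum_{j\ge1}e^{-2^{j-3}}2^{j(m+r-\phi(v))}\Bigr)\lesssim L^re^{-\phi(v)L}.
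\]
Hence every nonnegative number less than $\phi(v)/\lambda$ is admissible, and so $\lambda v_*\ge\phi(v)$. By continuity, $\lambda v_*\ge\phi(v_*)$. Since $3\lambda-2=1+6/h$, this says that
\[
\Bigl(1+\frac6h\Bigr)v_*+\frac{144v_*^2}m\ge s ,
\]
and therefore $v_*\ge v_0$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:fourier}}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
If $s\le r/3$, then both assertions follow from Lemma~\ref{lem:smalldim}, because $s/m=2s/(d-r)>s/(d+500s)$. So assume that $s>r/3$.

Fix $0<v<v'<v_0$ and put $u=\min(q_z,v)$. As $q_z$ is nondecreasing, for each $L$ there is $\tau_0\in[0,L]$ with $\int_0^Lu=F_z(\tau_0)+v(L-\tau_0)$. With $j=\lfloor\tau_0\rfloor$, this is at least $F_z(j)+v(L-j)-v$. Summing over the possible values of $j$ and applying Lemma~\ref{lem:bootstrap} to $v'$, we obtain
\[
\E\exp\Bigl(-\int_0^Lu\Bigr)\lesssim\sum_{0\le j\le L}e^{-v(L-j)}\,\E e^{-F_z(j)}\lesssim e^{-vL}\sum_{j\ge0}e^{-(v'-v)j}\lesssim e^{-vL}.
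\]
Function (ii) of Lemma~\ref{lem:profiles} is at least $p_\eta u/(d+u)\ge p_\eta u/(d+v)$. Lemma~\ref{lem:holder} with $f=p_\eta/(d+v)$, together with \eqref{eq:p}, gives
\[
b_\eta\lesssim\chi_\eta(1)^{-v/(d+v)}.
\]

It remains to check that $v_0/(d+v_0)>s/(d+500s)$. By \eqref{eq:v0}, $v_0\le s$ and
\[
\frac{d+v_0}{v_0}=1+\frac ds+\frac{6d}{hs}+\frac{144d}{m}\cdot\frac{v_0}{s}.
\]
Now $d/m\le3$, and $s>r/3$ gives
\begin{equation}\label{eq:dhs}
\frac d{hs}<\frac{3(h+1)}h\le\frac92 .
\end{equation}
Hence $(d+v_0)/v_0\le d/s+460<d/s+500$, as required.
\end{proof}

\section{Completing the proofs}

\subsection{Proofs of the main theorems}

Write $\sigma(s)=s/(d+500s)$. Let $A$ be a Borel set with $\dim A=s>0$. Theorem~\ref{thm:fourier} shows that for every $\sigma<\sigma(s)$, some probability measure with compact support in $A$ has decay exponent $\sigma$. If $s\le r/3$, the same holds for every $\sigma<s/m$. On a set of dimension zero we use a point mass, which is $0$-Frostman and has decay exponent $0$.

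If each $\mu_i$ has compact support in $A_i$, then the support of $\mu_1^{g_1}*\cdots*\mu_k^{g_k}$ is contained in $A_1^{g_1}\cdots A_k^{g_k}$. This product has positive measure if the convolution has an $L^2$ density, and nonempty interior if it has a continuous density. Limits of exponents are taken along sequences, so only countably many null sets are discarded.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Apply Lemma~\ref{lem:growth} with $\sigma_i$ tending to $\dim A_i/m$. Then $m\sum_i\sigma_i$ tends to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=\dim A$ and $C=1510$. If $s\le r/3$, then Theorem~\ref{thm:small} applies. Otherwise, by \eqref{eq:dhs},
\[
\frac{d}{m\sigma(s)}=\Bigl(2+\frac2h\Bigr)\Bigl(\frac ds+500\Bigr)<\frac{2d}s+9+1500 .
\]
So $k\ge2d/s+C$ implies $mk\sigma(s)>d$, and $k\ge4d/s+2C$ implies $mk\sigma(s)>2d$. Apply Lemma~\ref{lem:growth} with every $\sigma_i$ slightly less than $\sigma(s)$.
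\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Let $c=1/1503$. For $0\le s\le d$ we have $m\sigma(s)\ge\frac d3\cdot\frac s{501d}=cs$. The first part is trivial if $\dim A=0$. Otherwise it follows from Lemma~\ref{lem:twosets}, on letting $\sigma$ tend to $\sigma(\dim A)$ and $b$ tend to $\dim B$. The second part follows from Lemma~\ref{lem:growth}.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

The obstruction below is the familiar one for products of conjugacy classes in $SU(n)$; see \cite{Wri}.

\begin{lem}\label{lem:example}
Let $n\ge4$ and $1\le t\le n/2$. Let $A\subseteq G=SU(n)$ be the class of an element with two distinct eigenvalues, of multiplicities $t$ and $n-t$, and let $k=\lfloor(n-2)/t\rfloor$. Then every product of $k$ conjugates of $A$ has dimension less than $\dim G$, although
\[
k>\frac{2\dim G}{\dim A}-4 .
\]
\end{lem}

\begin{proof}
A product of $k$ elements of $A$ acts as a scalar on a subspace of dimension at least $n-kt\ge2$. So it lies in the zero set of the discriminant, which is a proper real algebraic subset of $G$. Since $\dim A=2t(n-t)$,
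\[
\frac{2\dim G}{\dim A}<\frac{n^2}{t(n-t)}=\frac nt+\frac n{n-t}\le\frac nt+2 .
\]
On the other hand, $k\ge(n-1)/t-1\ge n/t-2$.
\end{proof}

Thus the first assertion of Theorem~\ref{thm:main} is optimal up to the value of $C$.

The same example shows that the exponent $s/(d+500s)$ in Theorem~\ref{thm:fourier} is optimal up to the value $500$. The invariant measure on $A$ is $s$-Frostman with $s=\dim A$. If it has decay exponent $\sigma>0$, then Lemma~\ref{lem:growth} forces $k\sigma\le2+2/n$. As $d/s\le n$, this gives $1/\sigma\ge d/s-3$.

Finally, consider Theorem~\ref{thm:small}. Multiplication is Lipschitz, so equality holds in the dimension bound whenever each $A_i$ has equal Hausdorff and upper box dimensions. For such sets the product is null when $S<\dim G$. To see that a restriction on $\dim A_i$ is needed, take $t=1$ and $n\ge6$ in Lemma~\ref{lem:example}. Let $A'\subseteq A$ be a Borel subset of dimension $n+3=\rank G+4$. Then $(n-2)\dim A'>n^2-1$, and yet every product of $n-2$ conjugates of $A'$ has dimension less than $\dim G$.

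\begin{thebibliography}{AGKL26}

\bibitem[AGKL26]{AGKL} N.~Avni, I.~Glazer, P.~Keevash, and N.~Lifshitz. Character estimates in compact Lie groups and $L^q$-mixing of word measures. arXiv:2612.09211, 2026.

\bibitem[BLST18]{BLST} R.~Bezrukavnikov, M.~W. Liebeck, A.~Shalev, and P.~H. Tiep. Character bounds for finite groups of Lie type. \emph{Acta Math.}, 221, 2018.

\bibitem[Bou02]{Bou} N.~Bourbaki. \emph{Lie Groups and Lie Algebras, Chapters 4--6}. Springer, 2002.

\bibitem[dS13]{dS13} N.~de Saxc\'e. Trou dimensionnel dans les groupes de Lie compacts semisimples via les s\'eries de Fourier. \emph{J. Anal. Math.}, 120, 2013.

\bibitem[dS17]{dS} N.~de Saxc\'e. Borelian subgroups of simple Lie groups. \emph{Duke Math. J.}, 166:573--604, 2017.

\bibitem[EV66]{EV} P.~Erd\H{o}s and B.~Volkmann. Additive Gruppen mit vorgegebener Hausdorffscher Dimension. \emph{J. Reine Angew. Math.}, 221, 1966.

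\bibitem[Fla62]{Fla} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.}, 37, 1962.

\bibitem[GH09]{GH} S.~K. Gupta and K.~E. Hare. $L^2$-singular dichotomy for orbital measures of classical compact Lie groups. \emph{Adv. Math.}, 222, 2009.

\bibitem[GLPS24]{GLPS} N.~Gill, N.~Lifshitz, L.~Pyber, and E.~Szab\'o. Initiating the proof of the Liebeck--Nikolov--Shalev conjecture. arXiv:2408.07800, 2024.

\bibitem[Hel78]{Hel} S.~Helgason. \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}. Academic Press, 1978.

\bibitem[LdS15]{LdS} E.~Lindenstrauss and N.~de Saxc\'e. Hausdorff dimension and subgroups of $SU(2)$. \emph{Israel J. Math.}, 209, 2015.

\bibitem[Lif24]{Lif} N.~Lifshitz. Completing the proof of the Liebeck--Nikolov--Shalev conjecture. arXiv preprint, 2024.

\bibitem[LL08]{LL} M.~Larsen and A.~Lubotzky. Representation growth of linear groups. \emph{J. Eur. Math. Soc.}, 10, 2008.

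\bibitem[LNS12]{LNS} M.~W. Liebeck, N.~Nikolov, and A.~Shalev. Product decompositions in finite simple groups. \emph{Bull. Lond. Math. Soc.}, 44, 2012.

\bibitem[LZ26]{LZ} X.~Li and Y.~Zhang. Rootwise estimates for Weyl alternants. arXiv:2609.32214, 2026.

\bibitem[Mar54]{Mar} J.~M. Marstrand. Some fundamental geometrical properties of plane sets of fractional dimensions. \emph{Proc. London Math. Soc. (3)}, 4, 1954.

\bibitem[Mat95]{Mat} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem[Rag72]{Rag} D.~L. Ragozin. Central measures on compact simple Lie groups. \emph{J. Funct. Anal.}, 10, 1972.

\bibitem[VSC92]{VSC} N.~Th. Varopoulos, L.~Saloff-Coste, and T.~Coulhon. \emph{Analysis and Geometry on Groups}. Cambridge University Press, 1992.

\bibitem[Wri09]{Wri} A.~Wright. Sums of adjoint orbits. arXiv:0910.1856, 2009.

\bibitem[Zha26]{Zha} Y.~Zhang. Pointwise character bounds for $\mathrm{SU}(3)$. arXiv:2604.17589, 2026.

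\end{thebibliography}

\end{document}
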